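\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathsf Q}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\LQ}{\mc L_{\mathsf Q}}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\num}[1]{\underline{#1}}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\st}{start}
\DeclareMathOperator{\nx}{next}
\DeclareMathOperator{\pv}{prev}
\DeclareMathOperator{\lab}{lab}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{semiring}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}

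\title{A Complete Bounded Extension of Robinson Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enayat and Visser proved that a consistent sequential theory in a finite language is incomplete if its axioms have boundedly many quantifier alternations. They asked whether Robinson's arithmetic $\Q$, which is not sequential, has a completion with axioms of bounded complexity. We show that it does: there is a completion axiomatized by $\exists x\,(Sx=x)$ together with universal sentences in two variables. It is model complete, and it can be chosen to interpret any given consistent theory in a countable language. We also show that $\PA^-$, which has no bounded completion, acquires one when the linearity of the order is dropped from its axioms.
\end{abstract}
\maketitle

\section{Introduction}

Incompleteness theorems differ in what they assume about the axioms. The oldest assumption is effectiveness: no consistent extension of Robinson's arithmetic $\Q$ with a computable set of axioms is complete \cite{TMR}. For stronger theories one can give up effectiveness and restrict the shape of each axiom instead. Thus Rabin \cite{Rabin} showed that no consistent extension of Peano arithmetic $\PA$ in its own language is axiomatized by $\Sigma_n$-sentences for a fixed $n$. We are concerned with the following restriction, in which all quantifiers count, including those of the form $\forall x<t$. The terminology is that of \cite{Zhu}.

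\begin{defn}
A theory is \emph{bounded} if, for some finite $n$, it has a set of axioms all of which are $\forall_n$-sentences (see Definition~\ref{levels}).
\end{defn}

Andrews, Gonzalez, Lempp, Rossegger, and Zhu \cite{AGLRZ} proved that a complete theory fails to be bounded exactly when its set of countable models is $\mathbf\Pi^0_\omega$-complete. In this connection Lempp and Rossegger asked whether $\PA^-$ has a bounded completion. Enayat and Visser \cite{EV} showed that it does not. More generally, they proved that every consistent bounded theory in a finite language is incomplete if it is \emph{sequential}, which roughly means that it codes finite sequences of arbitrary elements. The theory $\PA^-$ is sequential by work of Je\v r\'abek \cite{Jer}, but $\Q$ is not, by work of Visser \cite{Vis}. Enayat and Visser therefore close their paper by asking whether a consistent completion of $\Q$ can be axiomatized by sentences of bounded quantifier depth \cite[Question \#]{EV}.

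The purpose of this paper is to answer that question. One might expect a negative answer, since $\Q$ interprets sequential theories. The closest earlier result that we know is due to Enayat, {\L}e{\l}yk, and Visser \cite{ELV}, who found completions of $\PA^-$, and even of open induction with collection, that are axiomatized by $\Sigma_n$-sentences. In that hierarchy, however, bounded quantifiers are not counted. Their completions are sequential, so none of them is bounded in our sense. We show that the answer is positive, and that no alternation of quantifiers is needed at all:

\begin{thmA}
There is a complete extension $T$ of $\Q$, in the language $\{0,S,+,\cdot\}$, which is axiomatized by $\exists x\,(Sx=x)$ together with sentences $\forall x\forall y\,\theta$ with $\theta$ quantifier-free. Moreover, $T$ is model complete.
\end{thmA}

This settles the question whether depth is measured by alternations or by nesting of quantifiers. It is optimal in both senses: neither universal nor existential sentences alone can complete $\Q$, and quantifier rank two cannot be lowered (Proposition~\ref{optimal}). We can also make $T$ interpret any prescribed consistent theory in a countable language (Corollary~\ref{strength}). So no assumption on interpretability strength can take the place of sequentiality in the theorem of Enayat and Visser.

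The difficulty lies in the finiteness of the language. As noted in \cite[Remark 4]{EV}, any theory becomes bounded once all its definable relations are given names. The obvious way to compress these names into finitely many symbols is to index them by numbers, but this produces a truth predicate. The truth predicate defines new sets, which need new names, and the process does not terminate.

The models of $T$ are algebraically very unlike $\N$, and one may suspect that this is what makes the theorem possible. Our second result shows that the semiring laws, cancellation, and a discrete partial order are no obstacle either.

\begin{thmB}
There is a complete bounded theory which contains $\Q$, the cancellation law for addition, and every axiom of $\PA^-$ except the linearity of the order.
\end{thmB}

Both constructions rest on the idea behind Zhu's complete bounded theory with unbounded types \cite{Zhu}. There a complicated tree is concealed from every sentence by surrounding it with infinitely many copies of all finite trees; a given sentence sees only finitely many levels, and counts only up to a threshold. We use this idea to conceal a definition of truth. For Theorem~\ref{main}, each value of the $n$-th definable function is written at the far end of a path with $n+2$ nodes. A term can follow such a path. No single formula can follow them all, and the far ends reveal nothing, because every number also lies at the end of infinitely many longer and longer decoy paths. For Theorem~\ref{semiring}, the information is stored in dimensions of vector spaces, which a given formula sees only up to a threshold.

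Two other ingredients have precedents. Coding infinitely many relations in a finite language by configurations of growing length is the basis of Hrushovski's encoding of $\omega$-categorical structures (see \cite{Iva,GJKMP}). Building models of $\Q$ by adjoining fixed points of $S$ is a classical device.

\section{Background}

We begin with the measures of complexity.

\begin{defn}\label{levels}
The quantifier-free formulas are both $\forall_0$ and $\exists_0$. A $\forall_{n+1}$-formula is an $\exists_n$-formula preceded by a possibly empty block of universal quantifiers, and $\exists_{n+1}$-formulas are defined dually. We identify logically equivalent formulas when speaking of these classes. The \emph{quantifier rank} of a formula is the depth to which its quantifiers are nested.
\end{defn}

Complete theories are assumed to be consistent. \emph{Definable} means definable without parameters, unless parameters are mentioned.

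\begin{defn}
Let $\LQ=\{0,S,+,\cdot\}$, and write $\num n$ for the numeral $S^n0$. The axioms of $\Q$ are the universal closures of
\begin{gather*}
Sx=Sy\to x=y,\qquad Sx\ne0,\qquad x\ne 0\to\exists y\,(x=Sy),\\
x+0=x,\qquad x+Sy=S(x+y),\qquad x\cdot0=0,\qquad x\cdot Sy=x\cdot y+x.
\end{gather*}
\end{defn}

We will use the following standard test \cite[Proposition 4.3.28]{Marker}.

\begin{thm}\label{test}
A theory in a language with a constant symbol has quantifier elimination if and only if the following holds: whenever $\mc M,\mc N$ are models and $\mc N$ is $|M|^+$-saturated, every embedding of a substructure of $\mc M$ into $\mc N$ extends to an embedding of $\mc M$ into $\mc N$.
\end{thm}

\section{Base Theory}

We first describe a theory $T_0$ in an infinite language. It will govern the numbers in a model of the final theory.

Fix a countable language $\mc L\supseteq\LQ$ and a complete $\mc L$-theory $U$ containing $\Q$ and induction for all $\mc L$-formulas. True arithmetic is an example. In $U$, the term
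\[\ang{x,y}=(x+y)\cdot(x+y)+x\]
defines an injective function of two variables.

\begin{defn}\label{list}
List all unary functions definable in $U$ as $F_0,F_1,\ldots$, with repetitions, in such a way that
\begin{itemize}
\item $F_0(\ang{x,y})=x$ and $F_1(\ang{x,y})=y$;
\item $F_n$ is the identity for infinitely many $n$.
\end{itemize}
Let $\mc L_0=\LQ\cup\{F_n\mid n\in\omega\}$, and let $T_0$ be the complete $\mc L_0$-theory obtained from $U$ by these definitions.
\end{defn}

The repetitions of the identity will produce the decoy paths.

\begin{prop}\label{base}
Every relation definable in $U$ is defined by a quantifier-free $\mc L_0$-formula. In particular, $T_0$ has quantifier elimination. Moreover, $T_0$ is axiomatized by its universal sentences in at most two variables.
\end{prop}

\begin{proof}
By iterating the pairing term, we obtain for each $m\ge1$ a term $\ang{x_1,\ldots,x_m}$ and compositions $\pi_1,\ldots,\pi_m$ of $F_0,F_1$ with $\pi_i(\ang{\bar x})=x_i$. These equations follow from the two equations in Definition~\ref{list}. If $G$ is an $m$-ary function definable in $U$, then $G(\pi_1(x),\ldots,\pi_m(x))$ is some $F_n(x)$, and so $G$ is given by the term $F_n(\ang{\bar x})$.

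Applying this to characteristic functions proves the first assertion. Applying it to the functions that choose least witnesses shows, by the Tarski--Vaught test, that every substructure of a model of $T_0$ is elementary. Hence $T_0$ has a universal axiomatization by the {\L}o\'s--Tarski theorem. Finally, given the two equations in Definition~\ref{list}, a sentence $\forall\bar x\,\theta(\bar x)$ is equivalent to $\forall x\,\theta(\pi_1(x),\ldots,\pi_m(x))$.
\end{proof}

\section{Constructing the Theory}

The axioms of $\Q$ say very little about sums and products whose right argument is fixed by $S$. We use this freedom to store paths in the addition and multiplication tables. For now we allow one extra constant $\infty$, which will be removed in Section~\ref{axioms}.

\begin{notn}
Let $\widetilde{\mc L}=\LQ\cup\{\infty\}$. We abbreviate four terms:
\[\st(x)=Sx+\infty,\qquad\nx(x)=x+x,\qquad\pv(x)=x+\infty,\qquad\lab(x)=0\cdot x.\]
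Call $x$ a \emph{number} if $Sx\ne x$, and a \emph{node} if $Sx=x$ and $x\ne\infty$. A node $v$ is \emph{first} if $\pv(v)=\infty$, and \emph{last} if $\nx(v)=\infty$. We call $\lab(v)$ the \emph{label} of $v$. For $n\in\omega$, let $t_n$ be the term
\[t_n(x)=\lab\bigl(\nx^{n+1}(\st(\ang{\num n,x}))\bigr).\]
\end{notn}

The intention is that $t_n$ computes $F_n$ along the route
\[\ang{\num n,b}\xrightarrow{\ \st\ }v_0\xrightarrow{\ \nx\ }v_1\xrightarrow{\ \nx\ }\cdots\xrightarrow{\ \nx\ }v_{n+1}\xrightarrow{\ \lab\ }F_n(b).\]

\begin{defn}\label{theory}
The $\widetilde{\mc L}$-theory $\widetilde T$ has the following axioms.
\begin{enumerate}[({A}1)]
\item (Numbers) $0$ is a number and $\infty$ is not. The numbers are closed under $S,+,\cdot$ and every $t_n$. When $F_n$ is read as $t_n$, they satisfy all universal sentences of $T_0$ in at most two variables.
\item (Tables) For every number $a$, non-number $u$, node $v$, and element $x$:
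  \begin{itemize}
  \item $u+a=u$ and $0+\infty=\infty+\infty=\infty$;
  \item $x+v=\infty$ if $x\ne v$;
  \item $u\cdot0=0$, and $u\cdot a=\infty$ if $a\ne0$;
  \item $x\cdot u=\infty$ if $x\ne0$;
  \item $0\cdot u=\infty$ unless $u$ is a first or last node.
  \end{itemize}
\item (Paths) Let $v$ be a node. If $v$ is not last, then $\nx(v)$ is a node and $\pv(\nx(v))=v$. If $v$ is not first, then $\pv(v)$ is a node and $\nx(\pv(v))=v$. For each $k\ge1$, $\nx^k(v)\ne v$.
\item (Ends) If $a$ is a number, then $\st(a)$ is a first node, is not last, and has label $a$. The label of a first or last node is a number. If $v$ is a first node, then $v=\st(\lab(v))$.
\item (Lengths) For each $n\in\omega$ and every number $a$, the element $\nx^{n+1}(\st(a))$ is a last node if and only if $t_0(a)=\num n$. In that case its label is $t_n(t_1(a))$.
\end{enumerate}
\end{defn}

Being a number, a node, a first node, or a last node is a quantifier-free condition. So $\widetilde T$ consists of universal sentences in at most two variables.

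\begin{notn}
For $\mc M\models\widetilde T$, let $\Num(\mc M)$ be the $\mc L_0$-structure on the numbers of $\mc M$ in which $F_n$ is interpreted by $t_n$. It is a model of $T_0$, by (A1) and Proposition~\ref{base}.
\end{notn}

\begin{obs}\label{tables}
Every nonzero number is the successor of a number. Hence the only sums and products involving a non-number that (A2) leaves open are $\st(a)$ for a number $a$, $\nx(v)$ and $\pv(v)$ for a node $v$, and $\lab(v)$ for a first or last node $v$. These are all different entries of the two tables.
\end{obs}

\begin{prop}\label{provesQ}
$\widetilde T$ proves the axioms of $\Q$.
\end{prop}

\begin{proof}
The numbers satisfy $\Q$, and $S$ fixes everything else. This gives the three axioms about $S$. The axioms $x+0=x$ and $x\cdot0=0$ hold for non-numbers by (A2). It remains to check the two recursion equations when $x$ and $y$ are not both numbers.

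Suppose $y$ is a number and $x$ is not. Then $x+Sy=x=Sx=S(x+y)$. Also $x\cdot Sy=\infty$, while $x\cdot y+x$ is $0+x$ or $\infty+x$, both of which equal $\infty$.

Suppose $y$ is not a number, so that $Sy=y$. By (A2)--(A4), the element $x+y$ is a node or $\infty$. Thus $x+Sy=x+y=S(x+y)$. The last equation reads $x\cdot y=x\cdot y+x$. This is clear for $x=0$. For $x\ne0$ it reads $\infty=\infty+x$, which holds by (A2).
\end{proof}

\begin{prop}\label{consistent}
$\widetilde T$ is consistent.
\end{prop}

\begin{proof}
Let $\mc A\models T_0$. Adjoin to $A$ an element $\infty$ and, for each $a\in A$, new elements $v^a_0,v^a_1,\ldots$. If $F_0(a)=\num n$ for some $n\in\omega$, this sequence stops at $v^a_{n+1}$. Otherwise it has order type $\omega$. Let $S$ fix the new elements. Let $\nx$ and $\pv$ move forward and backward along each sequence, with value $\infty$ where this is impossible. Put
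\[\st(a)=v^a_0,\qquad\lab(v^a_0)=a,\qquad\lab(v^a_{n+1})=F_n(F_1(a))\ \text{ if }F_0(a)=\num n.\]
By Observation~\ref{tables}, these data and (A2) extend $+$ and $\cdot$ to the enlarged set without conflict. The numbers of the resulting structure are the elements of $A$, and (A2)--(A4) hold by construction. For $b\in A$ we have $t_n(b)=F_n(F_1(\ang{\num n,b}))=F_n(b)$. This gives (A1) and, since $\nx(\infty)=\infty$ is not a node, also (A5).
\end{proof}

\section{Completeness of the Theory}

We now prove that $\widetilde T$ has quantifier elimination and is complete. A model may contain nodes that cannot be reached from any number, and we must show that their presence makes no first-order difference.

\subsection{The Paths}

Let $\mc M\models\widetilde T$. By (A3), $\nx$ induces a partial injection on the nodes which has no cycles and whose inverse is induced by $\pv$. We call its connected components \emph{paths}.

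By (A4), the paths with a first node are in bijection with the numbers. We write $P_a$ for the one that begins at $\st(a)$. By (A5), if $F_0(a)=\num n$ for some $n\in\omega$, then $P_a$ has $n+2$ nodes and its last node has label $F_n(F_1(a))$. If there is no such $n$, then $P_a$ has order type $\omega$.

\begin{defn}
A path without a first node is \emph{stray}. A stray path is a \emph{ray into $b$} if it has a last node with label $b$, and a \emph{line} if it has no last node.
\end{defn}

Rays are ordered like the negative integers, and lines like $\Z$. The next observation follows from Observation~\ref{tables}.

\begin{obs}\label{embed}
Let $\mc M,\mc N\models\widetilde T$. Suppose that $h\colon M\to N$ is injective, restricts to an $\mc L_0$-embedding $\Num(\mc M)\to\Num(\mc N)$, sends $\infty$ to $\infty$ and nodes to nodes, commutes with $\st$ on numbers, and commutes with $\nx,\pv,\lab$ on nodes. Then $h$ is an $\widetilde{\mc L}$-embedding.
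\end{obs}

\subsection{Extending Embeddings}

The following proposition is where the decoys are used. They play the part of the finite trees in \cite{Zhu}.

\begin{prop}\label{decoys}
Let $\kappa$ be an infinite cardinal, and let $\mc N\models\widetilde T$ be $\kappa^+$-saturated. Then $\mc N$ has more than $\kappa$ lines, and more than $\kappa$ rays into each number $b$.
\end{prop}

\begin{proof}
Whenever $F_n$ is the identity, the path $P_{\ang{\num n,b}}$ has $n+2$ nodes and its last node has label $b$. This happens for infinitely many $n$.

Let $B\subseteq N$ have size at most $\kappa$. Consider the conditions that $x$ is a last node with label $b$, that $\pv^k(x)\ne\infty$ for all $k$, and that $x$ differs from every element of $B$. Any finitely many of them are satisfied by the last node of one of the paths above. By saturation, some ray into $b$ has its last node outside $B$. Similarly, using the middle nodes of those paths, we find a node $x\notin B$ with $\pv^k(x)\ne\infty$ and $\nx^k(x)\ne\infty$ for all $k$. This node lies on a line. Since each path is countable and $B$ was arbitrary, the claim follows.
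\end{proof}

\begin{thm}\label{QE}
$\widetilde T$ has quantifier elimination.
\end{thm}

\begin{proof}
We apply Theorem~\ref{test}. Let $\mc M,\mc N\models\widetilde T$ have a common substructure $\mc C$, with $\mc N$ being $|M|^+$-saturated. We construct an embedding $h\colon\mc M\to\mc N$ which is the identity on $C$.

Since $\widetilde T$ is universal, $\mc C\models\widetilde T$. The set $C$ is closed under $\st,\nx,\pv,\lab$. So each path of $\mc M$ or $\mc N$ is either contained in $C$ or disjoint from it, and $P_a\subseteq C$ if and only if $a\in C$.

The structure $\Num(\mc N)$ is definable in $\mc N$ and hence $|M|^+$-saturated. By Proposition~\ref{base} and Theorem~\ref{test}, there is an $\mc L_0$-embedding $h\colon\Num(\mc M)\to\Num(\mc N)$ which is the identity on $\Num(\mc C)$. Put $h(\infty)=\infty$, and extend $h$ to the paths of $\mc M$ as follows.
\begin{itemize}
\item Map $P_a$ onto $P_{h(a)}$, preserving the order of the nodes. The two paths have the same length, because $F_0(a)=\num n$ if and only if $F_0(h(a))=\num n$. The labels of their last nodes, if any, correspond under $h$, because $h$ commutes with $F_n$ and $F_1$. For $a\in C$ this map is the identity.
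\item On a stray path contained in $C$, let $h$ be the identity. If the path is a ray into $b$, then $b\in C$, so $h(b)=b$.
\item Map each remaining ray into $b$ onto a ray of $\mc N$ into $h(b)$, and each remaining line onto a line of $\mc N$, preserving the order of the nodes. By Proposition~\ref{decoys}, the target paths can be chosen distinct and disjoint from $C$.
\end{itemize}
The resulting map is the identity on $C$ and satisfies the hypotheses of Observation~\ref{embed}.
\end{proof}

\subsection{Completeness}

\begin{thm}\label{complete}
$\widetilde T$ is complete.
\end{thm}

\begin{proof}
It is consistent by Proposition~\ref{consistent}. Given $\mc M\models\widetilde T$, let $\mc A_0$ be the $\mc L_0$-substructure of $\Num(\mc M)$ generated by $0$. Its isomorphism type does not depend on $\mc M$, because $T_0$ is complete. By Observation~\ref{tables} and the description of the paths $P_a$, the set $A_0\cup\{\infty\}\cup\bigcup_{a\in A_0}P_a$ is a substructure of $\mc M$ whose isomorphism type is determined by that of $\mc A_0$. So all models of $\widetilde T$ satisfy the same quantifier-free sentences. Now apply Theorem~\ref{QE}.
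\end{proof}

\section{Analysis of the Axioms}\label{axioms}

It remains to remove the constant without using a third variable. In every model of $\widetilde T$ we have $\infty=\num1\cdot z$ whenever $Sz=z$, so any fixed point of $S$ can stand in for it.

\begin{thm}\label{main}
There is a complete extension $T$ of $\Q$, in the language $\{0,S,+,\cdot\}$, which is axiomatized by $\exists x\,(Sx=x)$ together with sentences $\forall x\forall y\,\theta$ with $\theta$ quantifier-free. Moreover, $T$ is model complete.
\end{thm}

\begin{proof}
Write each axiom of $\widetilde T$ as $\forall x\forall y\,\theta(x,y,\infty)$, where $\theta$ is a quantifier-free $\LQ$-formula, and where $x$ does not occur in $\theta$ if the axiom has at most one variable. Let $T$ be axiomatized by
\[\exists x\,(Sx=x),\qquad\forall x\forall y\,(Sx=x\wedge Sy=y\to\num1\cdot x=\num1\cdot y),\]
and, for each of these formulas $\theta$, the sentence
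\begin{equation}\label{translate}
\forall z\forall y\,\bigl(Sz=z\to\theta(z,y,\num1\cdot z)\wedge\theta(0\cdot z,y,\num1\cdot z)\bigr).
\end{equation}
These axioms have the required form, and they hold in every model of $\widetilde T$.

Conversely, let $\mc M\models T$. Interpret $\infty$ as the common value of $\num1\cdot z$ on the fixed points $z$ of $S$. Since there is such a $z$, the sentences \eqref{translate} yield all axioms of $\widetilde T$ in at most one variable. By the first clause of (A4), every number is therefore of the form $0\cdot z$ with $Sz=z$. Thus every element of $M$ is of the form $z$ or $0\cdot z$ with $Sz=z$, and \eqref{translate} yields the remaining axioms of $\widetilde T$.

So the models of $T$ are exactly the $\LQ$-reducts of the models of $\widetilde T$. Hence $T$ is complete by Theorem~\ref{complete}, and it extends $\Q$ by Proposition~\ref{provesQ}. By Theorem~\ref{QE}, every $\LQ$-formula $\varphi(\bar x)$ is equivalent in $\widetilde T$ to a quantifier-free formula $\psi(\bar x,\infty)$. It is then equivalent in $T$ to $\exists z\,(Sz=z\wedge\psi(\bar x,\num1\cdot z))$. Therefore $T$ is model complete.
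\end{proof}

\begin{cor}\label{strength}
The theory $T$ of Theorem~\ref{main} can be chosen to have either of the following properties.
\begin{enumerate}[(a)]
\item It interprets a given consistent theory in a countable language.
\item It is Turing equivalent to a given completion $U$ of $\PA$, and in each of its models the elements moved by $S$ form a model of $U$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take a model of the given theory whose domain is a subset of $\N$. Expand $(\N,0,S,+,\cdot)$ by predicates for its domain, its relations, and the graphs of its functions, and let $U$ be the theory of this expansion. Since $\infty$ is definable in $T$, the theory $T$ interprets $T_0$, and $T_0$ interprets $U$ by Proposition~\ref{base}.

For (b), take $\mc L=\LQ$. The defining formulas of the $F_n$ can be listed computably, since every definable function has the form ``the least $y$ with $\varphi(x,y)$, or $0$ if there is none''. The axioms of $T$ are then computably enumerable in $U$, so the complete theory $T$ is computable from $U$. Conversely, a sentence belongs to $U$ if and only if $T$ proves its relativization to $Sx\ne x$.
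\end{proof}

The form of the axioms in Theorem~\ref{main} cannot be simplified, in the following sense.

\begin{prop}\label{optimal}
Let $T'$ be any complete $\LQ$-theory extending $\Q$.
\begin{enumerate}[(a)]
\item $T'$ is not axiomatized by $\Q$ together with universal sentences.
\item $T'$ is not axiomatized by $\Q$ together with existential sentences.
\item $T'$ is not axiomatized by sentences of quantifier rank at most one.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an uncountable $\mc M\models T'$. Its numerals form a substructure, which we identify with $\N$.

(a) Otherwise $\N\models T'$. True arithmetic would then be axiomatized by $\Q$ and the true universal sentences. It would be an arithmetical set, contrary to Tarski's theorem.

(b) Adjoin to $\mc M$ one element $e$. Put $Se=e$, $e\cdot0=0$, $x+e=e+x=e$ for all $x$, and $x\cdot e=e\cdot x=e$ for all $x\ne0$. Let $0\cdot e$ be either $0$ or $e$. Both choices give a model of $\Q$ that extends $\mc M$, and so satisfies the existential sentences of $T'$. In both, $e$ is the only $y$ with $\forall x\,(x+y=y)$. Hence the two models are not elementarily equivalent.

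(c) Take two copies of $\mc M$ whose intersection is $\N$. Make their union a structure $\mc M'$ by giving the value $0$ to every sum and product whose arguments do not lie in a common copy. Each element of $\mc M'$ lies in a substructure isomorphic to $\mc M$, so $\mc M$ and $\mc M'$ agree on all sentences of quantifier rank at most one. But if $x,y\notin\N$ lie in different copies, then $x+Sy=0\ne S(x+y)$. Thus $\mc M'\not\models\Q$.
\end{proof}

\section{Ordered Semirings}

Recall from \cite[Section 2.1]{Kaye} that $\PA^-$ is formulated in the language $\{0,1,+,\cdot,<\}$. Its axioms are those of commutative semirings, the irreflexivity and transitivity of $<$, the linearity of $<$, and
\begin{gather*}
x<y\to x+z<y+z,\qquad 0<z\wedge x<y\to xz<yz,\\
x<y\to\exists z\,(x+z=y),\qquad 0<1,\qquad 0<x\to1\le x,\qquad 0\le x.
\end{gather*}
In this language we read $Sx$ as $x+1$. The tables can no longer be filled in freely, so we store the information in an abelian group instead. We will work with a single structure, using the following notion.

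\begin{defn}
A structure has \emph{bounded alternation} if there is $k\ge1$ such that every definable relation on it is defined by an $\exists_k$-formula.
\end{defn}

\begin{prop}\label{alternation}
The complete theory of a structure with bounded alternation is bounded.
\end{prop}

\begin{proof}
Take $k$ as in the definition, and let $\Gamma$ be the set of $\forall_{k+1}$-sentences true in the structure. Each $\forall_k$-formula $\varphi$ is equivalent there to an $\exists_k$-formula $\psi$, and $\forall\bar x\,(\varphi\leftrightarrow\psi)$ belongs to $\Gamma$. So, modulo $\Gamma$, the $\exists_k$-formulas are closed under negation as well as under conjunction and existential quantification. Every true sentence is therefore equivalent modulo $\Gamma$ to a true $\exists_k$-sentence, and such a sentence belongs to $\Gamma$.
\end{proof}

\begin{rmk}\label{substitution}
We use the following syntactic facts without further comment. A Boolean combination of $\exists_k$-formulas is both $\exists_{k+1}$ and $\forall_{k+1}$, however long it is. Nested terms can be unwound using a single block of quantifiers. Consequently, translation along a fixed interpretation of a structure in a finite language takes $\exists_j$-formulas to $\exists_{j'}$-formulas, with $j'$ depending only on $j$ and the interpretation.
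\end{rmk}

\subsection{The Group}

List all arithmetical subsets of $\N$ as $W_0,W_1,\ldots$, and fix a computable bijection $(n,x)\mapsto p_{n,x}$ from $\N^2$ onto the set of primes.

\begin{defn}
Let $d(p_{n,x})=n+1$ if $x\in W_n$, and let $d(p_{n,x})=n$ otherwise. Put
\[V=\bigoplus_{p}V_p,\qquad\text{where } V_p=(\Z/p\Z)^{d(p)}.\]
Let $\mc V$ be the two-sorted structure consisting of the ordered ring $\Z$, the group $V$, and scalar multiplication $\Z\times V\to V$.
\end{defn}

\begin{obs}\label{threshold}
For each fixed $r$, the function $p\mapsto\min(r,d(p))$ is arithmetical. Indeed, it is computable from $W_0,\ldots,W_{r-1}$.
\end{obs}

As with the bounded colorings of \cite{Zhu}, we attach to each tuple an invariant for which only these truncated counts matter.

\begin{defn}
The \emph{color} of $\bar v\in V^r$ is the subgroup
\[\Lambda(\bar v)=\{\bar z\in\Z^r\mid z_1v_1+\cdots+z_rv_r=0\}.\]
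For each $r$, let $(\Lambda^r_c)_{c\in\N}$ be an effective list of all subgroups of $\Z^r$, given by finite sets of generators.
\end{defn}

\begin{prop}\label{colors}
Fix $r\in\omega$.
\begin{enumerate}[(a)]
\item The set of $c$ for which $\Lambda^r_c$ is the color of some tuple is arithmetical.
\item Tuples of the same color are conjugate under an automorphism of $V$.
\end{enumerate}
\end{prop}

\begin{proof}
The finitely generated subgroups of $V$ are the finite direct sums of subspaces of the $V_p$. A subgroup $\Lambda\le\Z^r$ is a color if and only if $\Z^r/\Lambda$ embeds in $V$. This holds if and only if $\Z^r/\Lambda$ is a finite group of the form $\bigoplus_p(\Z/p\Z)^{e_p}$ with $e_p\le\min(r,d(p))$ for all $p$. So (a) follows from Observation~\ref{threshold}.

If $\Lambda(\bar v)=\Lambda(\bar w)$, then $\bar v\mapsto\bar w$ induces an isomorphism between the subgroups they generate. For each $p$ it restricts to a linear isomorphism between two subspaces of the finite-dimensional space $V_p$, and this extends to an automorphism of $V_p$. This proves (b).
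\end{proof}

\begin{prop}\label{reduce}
Let $\varphi(\bar x,\bar v)$ be a formula of $\mc V$, with $\bar x$ ranging over $\Z$ and $\bar v$ over $V^r$. There is an arithmetical relation $E$ such that
\[\mc V\models\varphi(\bar x,\bar v)\iff E(\bar x,c)\qquad\text{whenever }\Lambda(\bar v)=\Lambda^r_c.\]
\end{prop}

\begin{proof}
We argue by induction on $\varphi$. An atomic formula of the sort $\Z$ does not involve $\bar v$. An atomic formula of the sort $V$ is equivalent to $\sum_iq_i(\bar x)v_i=0$ for some polynomials $q_i$, and this says that $(q_1(\bar x),\ldots,q_r(\bar x))\in\Lambda^r_c$. Connectives and quantifiers over $\Z$ pass directly to $E$.

Suppose that $E'$ works for $\psi(\bar x,\bar v,w)$, and let $\varphi$ be $\exists w\,\psi$. Let $E(\bar x,c)$ say that there is $c'$ such that $E'(\bar x,c')$ holds, $\Lambda^{r+1}_{c'}$ is a color, and
\[\{\bar z\in\Z^r\mid(\bar z,0)\in\Lambda^{r+1}_{c'}\}=\Lambda^r_c.\]
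This is arithmetical by Proposition~\ref{colors}(a). A witness $w$ for $\varphi$ provides such a $c'$, namely an index for $\Lambda(\bar v,w)$. Conversely, given $c'$, choose $(\bar v',w')$ of color $\Lambda^{r+1}_{c'}$. Then $\bar v'$ and $\bar v$ have the same color, so by Proposition~\ref{colors}(b) we may assume $\bar v'=\bar v$. Now $E'(\bar x,c')$ shows that $w'$ is a witness.
\end{proof}

\begin{thm}\label{Vbounded}
$\mc V$ has bounded alternation.
\end{thm}

\begin{proof}
We first show that, for one $k$, all arithmetical relations on $\Z$ are $\exists_k$-definable in $\mc V$. A natural number $x$ lies in $W_n$ if and only if $V_{p_{n,x}}$ contains $n+1$ independent vectors, that is,
\begin{multline*}
\exists p\,\exists v_0\ldots\exists v_n\,\forall z_0\ldots\forall z_n\,\Bigl[\,p=p_{n,x}\wedge\bigwedge_i pv_i=0\\
\wedge\Bigl(\Bigl(\bigwedge_i0\le z_i<p\wedge\sum_iz_iv_i=0\Bigr)\to\bigwedge_iz_i=0\Bigr)\Bigr].
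\end{multline*}
Here $p=p_{n,x}$ is a fixed arithmetical formula with a numeral substituted for $n$, so the number of alternations does not depend on $n$. The polynomial $2z^2+z$ maps $\Z$ injectively into $\N$. Combining it with iterated pairing gives an injective polynomial map $\Z^m\to\N$ for each $m\ge1$. Every arithmetical subset of $\Z^m$ is the preimage of some $W_n$ under this map, and substituting a term adds no quantifiers. This proves the claim.

Now let $\varphi(\bar x,\bar v)$ be any formula, and take $E$ from Proposition~\ref{reduce}. Then $\varphi$ is equivalent in $\mc V$ to
\[\exists c\,\Bigl[\,c\ge0\wedge E(\bar x,c)\wedge\forall\bar z\,\Bigl(\sum_iz_iv_i=0\leftrightarrow\bar z\in\Lambda^r_c\Bigr)\Bigr].\]
Both $E$ and the relation $\bar z\in\Lambda^r_c$ are arithmetical, hence $\exists_k$-definable. So the number of alternations in this formula is bounded independently of $\varphi$.
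\end{proof}

\subsection{The Semiring}

\begin{defn}
Let $D$ be the commutative ring $\Z[X]\oplus V$ with multiplication
\[(f+v)(g+w)=fg+\bigl(f(0)w+g(0)v\bigr).\]
Let $R\subseteq D$ consist of $\N$ and all $f+v$ such that $f$ is nonconstant and has positive leading coefficient. For $x,y\in R$, put $x<y$ if $y-x\in R\setminus\{0\}$. Let $\mc R=(R,0,1,+,\cdot,<)$.
\end{defn}

\begin{prop}\label{Raxioms}
$\mc R$ satisfies $\Q$, additive cancellation, and all axioms of $\PA^-$ except linearity.
\end{prop}

\begin{proof}
The set $R\setminus\{0\}$ contains $1$ and is closed under addition and multiplication. So $R$ is a subsemiring of the ring $D$, and $<$ is a strict partial order which has least element $0$ and satisfies the two monotonicity axioms and the subtraction axiom. If $x\in R\setminus\{0\}$, then $x-1\in R$. This gives $0<x\to1\le x$ and the existence of predecessors. Finally $-1\notin R$, so $x+1\ne0$ for all $x\in R$.
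\end{proof}

\begin{prop}\label{Rbounded}
$\mc R$ has bounded alternation.
\end{prop}

\begin{proof}
Every element of $D$ is a difference of two elements of $R$. So the ring $D$, with the inclusion $R\to D$, is interpreted in $\mc R$ without parameters. In it we can define
\[V=\{y\in D\mid y^2=0\}\qquad\text{and}\qquad\N=\{y\in R\mid y+V\not\subseteq R\}.\]
Hence $\mc V$ is also interpreted in $\mc R$ without parameters.

Allow the parameter $X$ for the moment. Then $\Z[X]=\Z+XD$ is definable. Fix a computable bijection $c\mapsto f_c$ from $\N$ onto $\Z[X]$. A polynomial $g$ equals $f_c$ if and only if, for every $n\in\Z$, the polynomial $X-n$ divides $g-f_c(n)$ in $\Z[X]$. Since $(c,n)\mapsto f_c(n)$ is arithmetical, the injection
\[\iota\colon R\to\N\times V,\qquad f_c+v\mapsto(c,v),\]
is definable in $\mc R$ from $X$. On the other hand, the set $\iota(R)$ and the images under $\iota$ of $0,1,+,\cdot,<$ are definable in $\mc V$.

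Let $Y\subseteq R^m$ be definable in $\mc R$. Then $\iota(Y)$ is definable in $\mc V$. By Theorem~\ref{Vbounded}, it is defined there by an $\exists_j$-formula, with $j$ independent of $Y$. Translate this formula along the interpretation of $\mc V$ in $\mc R$, and pull it back along $\iota$. We obtain an $\exists_{j'}$-formula $\psi(\bar y,t)$, with $j'$ independent of $Y$, such that $\psi(\bar y,X)$ defines $Y$.

It remains to remove the parameter. Let $\delta(t)$ be a formula of $\mc R$ saying that $tV=0$ and $D=\Z+V+tD$. Every element of $X+V$ satisfies $\delta$. Conversely, suppose that $t=f+v\in R$ satisfies $\delta$. Since $V$ has elements of infinitely many prime orders, $tV=0$ gives $f(0)=0$. The second condition gives $X=n+fg$ for some $n\in\Z$ and $g\in\Z[X]$. Thus $n=0$ and $f=\pm X$, and $t\in R$ forces $f=X$. So $\delta$ defines $X+V$.

For each $v\in V$, the map $f+w\mapsto f+(w+f'(0)v)$ is an automorphism of $D$, by the product rule for the derivative. It preserves $R$ and sends $X$ to $X+v$. Since $Y$ is invariant under automorphisms of $\mc R$, the formula $\psi(\bar y,t)$ defines $Y$ for every $t$ satisfying $\delta$. Therefore $Y$ is defined by $\exists t\,(\delta(t)\wedge\psi(\bar y,t))$, in which the number of alternations is bounded independently of $Y$.
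\end{proof}

Our second result now follows.

\begin{thm}\label{semiring}
There is a complete bounded theory which contains $\Q$, the cancellation law for addition, and every axiom of $\PA^-$ except the linearity of the order.
\end{thm}

\begin{proof}
Take the theory of $\mc R$. It contains the stated axioms by Proposition~\ref{Raxioms}, and it is bounded by Propositions~\ref{alternation} and~\ref{Rbounded}.
\end{proof}

\begin{rmk}
The order of $\mc R$ is definable from addition. So the $\LQ$-structure $(R,0,S,+,\cdot)$ also has bounded alternation, and its theory is a second bounded completion of $\Q$ in the language of $\Q$.
\end{rmk}

\section{Open Questions}

The bound in Theorem~\ref{main} is sharp, but the proof of Theorem~\ref{semiring} passes through several interpretations and gives no sharp bound.

\begin{quest}
Can the theory in Theorem~\ref{semiring} be taken to be $\forall_2$-axiomatizable, or even model complete?
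\end{quest}

Both of our completions refute a universal sentence that is true in $\N$. In the first, $S$ has a fixed point. In the second, multiplicative cancellation fails, since $X\cdot(X+v)=X\cdot X$ for all $v\in V$. A completion without such failures would have to conceal its information inside an integral domain.

\begin{quest}
Does $\Q$ have a bounded completion containing every universal $\LQ$-sentence true in $\N$?
\end{quest}

\end{document}
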